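\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\rk}{\medskip\noindent{\bf Remark: }}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill{$\Box$}\medskip}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bD}{\partial{\mathbb D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}{|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Perturbations of Unitary Laurent Operators:\\ Lipschitz Symbols and Unitary Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
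Let $L$ be the unitary Laurent operator on $l^2(\Z^d)$ with symbol $f$, and let $\kappa$ be the critical set of $f$. Assuming only that $f$ is Lipschitz, we show that short-range unitary perturbations of $L$ have locally finite point spectrum, no singular continuous spectrum and complete wave operators outside $f(\kappa)$. Singular continuous spectrum appears for every weaker modulus of continuity and, when $d\geq 2$, for every regular non-integrable decay rate. For smooth symbols, we determine the continuous part of any compact perturbation of class ${\cal C}^{1,1}$ outside $f(\kappa)$, up to unitary equivalence. For analytic symbols this leads to a complete list of the equivalence classes of such perturbations.
\end{abstract}

\noindent{\it Keywords:} Unitary Laurent operator, Lipschitz symbol, commutator, asymptotic completeness, spectral multiplicity.

\section{Introduction}

A translation invariant unitary dynamics on $\Z^d$ is generated by a Laurent operator $L_f$. Astaburuaga, Bourget and Cort\'es \cite[Theorem 2.1]{abc2} considered symbols $f\in C^3(\T^d)$ and compact unitary perturbations $U$ of $L_f$, of class ${\cal C}^{1,1}$ with respect to a conjugate operator built from $\nabla f$. Outside the critical values of $f$, they obtained the local finiteness of the point spectrum, a limiting absorption principle (LAP) and the absence of singular continuous spectrum. Their tool is the unitary version \cite{frt}, \cite{abc1} of Mourre's method \cite{mo}. See \cite{kr} for its latest form and \cite{abj}, \cite{bv} for related lattice models. The class ${\cal C}^{1,1}$ is optimal for the LAP on the Besov scale \cite{abmg}, and it excludes general $C^1$ symbols. To our knowledge, these are also outside the existing scattering theory for convolution operators, see e.g. \cite{si}, \cite[Section 7.6]{abmg}, \cite{bs}, \cite{na}, \cite{ta}. With a single commutator, Gol\'enia and Mandich \cite{gm} proved propagation estimates, which do not imply absolute continuity.

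In this paper, we improve the theorem of \cite{abc2} in two directions. For short-range perturbations, we lower the regularity of the symbol from $C^3$ to Lipschitz and prove asymptotic completeness, although the LAP may fail (Theorem \ref{short}). Both hypotheses of this result are optimal, and it does not extend to long-range perturbations (Theorem \ref{counter}). For the full class of perturbations of \cite{abc2}, where wave operators need not exist, we show that the continuous parts of $U$ and $L_f$ are still unitarily equivalent outside the critical values (Theorem \ref{long}). A converse shows that, for analytic symbols, no further unitarily invariant conclusion is possible (Theorem \ref{class}).

Section 2 contains the main statements and Section 3 the counterexamples. Theorems \ref{long} and \ref{class} are proved in Section 4. Theorem \ref{short} is derived in Section 5 from two propagation estimates. An approximation lemma is left to Section 6.

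\medskip
\noindent{\bf Notations:} We identify $\T=\R/2\pi\Z$ with the unit circle $\bD$. Integrals over $\T$ and the measure $|S|$ of a set $S\subset\T$ refer to the normalized Lebesgue measure. Hilbert spaces are separable and inner products are antilinear on the left. For a unitary operator $U$, we write $E_\Delta(U)$ for the spectral projections, $\sigma_{pp}(U)$ for the set of eigenvalues, $\cH_c(U)$ for the continuous subspace and $m_U$ for the multiplicity function of the absolutely continuous part. Unitary equivalence is denoted by $\cong$ and equality modulo compact operators by $\simeq$. The Fourier transform identifies $\cH=l^2(\Z^d)$ with $L^2(\T^d)$, the canonical basis $(e_x)$ with $(e^{ix\cdot\theta})$, and the position operator $X$ with $-i\nabla$. We denote by $F_r$ the projection on the span of $\{e_x;|x|\leq r\}$ and by $T$ the shift $e_x\mapsto e_{x+1}$ on $l^2(\Z)$. Finally, $\bra x\ket=(1+|x|^2)^{1/2}$.

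\section{Preliminaries and Main Results}

\subsection{Laurent Operators}

A symbol is a continuous function $f:\T^d\to\bD$, and $L_f$ is the multiplication by $f$ on $L^2(\T^d)$. Locally, $f=e^{ih}$ with $h$ real. On any open set where $f$ is Lipschitz, $\nabla h=if\nabla\bar f$ is defined almost everywhere.

\begin{defin}\label{reg}
A point of $\T^d$ is regular if it has a neighborhood on which $f$ is Lipschitz and $e\cdot\nabla h\geq c$ a.e., for some unit vector $e\in\R^d$ and some $c>0$. The compact set formed by the other points is denoted by $\kappa_f$, and $\Theta_f:=\bD\setminus f(\kappa_f)$.
\end{defin}

For $f\in C^1(\T^d)$, we have $\kappa_f=\{\nabla f=0\}$. For Lipschitz $f$, it is the critical set in the sense of Clarke \cite{cl}. In contrast with \cite{abc2}, a point of non-differentiability can be regular. For instance, $\kappa_f=\emptyset$ for $f(\theta)=e^{i(\theta_1+|\sin\theta_2|)}$, whose points of non-differentiability are mapped onto $\bD$.

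For $\Theta\subset\bD$ open, $L_{f,\Theta}$ denotes the restriction of $L_f$ to $E_\Theta(L_f)\cH=L^2(f^{-1}(\Theta))$.

\subsection{Commutators and Conjugate Operators}

Let $A$ be self-adjoint and $B$ bounded. We write $B\in C^1(A)$ if the form $[A,B]$ on ${\cal D}(A)$ is bounded, and $B\in C^2(A)$ if moreover $[A,B]\in C^1(A)$. We write $B\in{\cal C}^{1,1}(A)$ if
\[
\|B\|_{1,1}:=\|B\|+\int_0^1\|D_\tau B\|\frac{d\tau}{\tau^2}<\infty,\qquad D_\tau B:=e^{i\tau A}Be^{-i\tau A}+e^{-i\tau A}Be^{i\tau A}-2B .
\]
We use the following facts from \cite[Section 5.2]{abmg}. Up to an equivalent norm, ${\cal C}^{1,1}(A)$ is a Banach $*$-algebra, which contains the inverse of each of its boundedly invertible elements. We have $C^2(A)\subset{\cal C}^{1,1}(A)\subset C^1(A)$. For $B\in{\cal C}^{1,1}(A)$, the map $\tau\mapsto e^{i\tau A}Be^{-i\tau A}$ is norm differentiable and $\|[A,B]\|\leq C\|B\|_{1,1}$.

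For a vector field $g\in C^2(\T^d;\R^d)$ with flow $\phi_\tau$, let $A_g$ be the self-adjoint closure of $\frac12(g\cdot X+X\cdot g)$, see \cite[Section 2.3]{abc2}. Then
\begin{equation}\label{flow}
e^{i\tau A_g}L_fe^{-i\tau A_g}=L_{f\circ\phi_\tau},\qquad \|A_gF_R\|\leq CR\quad(R\geq1).
\end{equation}
We say that $g$ is {\it transverse over} an open set $\Theta\subset\Theta_f$ if, for each compact $\Lambda\subset\Theta$, there is $c>0$ such that $g\cdot\nabla h\geq c$ a.e. on $f^{-1}(\Lambda)$.

\subsection{Main results}

\begin{thm}\label{short}{\bf (Short-range version)}
Let $f$ be a symbol and $U=L_fW$, where $W$ is unitary and
\begin{equation}\label{SR}
\int_1^\infty\|(I-F_r)(W-I)\|\,dr<\infty .
\end{equation}
Then:
\begin{itemize}
\item[(a)] Each compact subset of $\Theta_f$ contains finitely many eigenvalues of $U$, counted with multiplicity.
\item[(b)] $U$ has no singular continuous spectrum in $\Theta_f$.
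\item[(c)] The strong limits $\Omega^\pm=\lim_{n\to\pm\infty}U^{-n}L_f^nE_{\Theta_f}(L_f)$ exist, and both have range $E_{\Theta_f}(U)\cH_c(U)$.
\end{itemize}
\end{thm}

\rk No LAP holds in this generality, even for $W=I$. If $d=1$ and $f=e^{ih}$ is a $C^1$ diffeomorphism of the circle, then $\bra e_0,(1-zL_f^*)^{-1}e_0\ket$ is the Cauchy integral of $(h^{-1})'$. This can be any positive continuous function of mean one, so its Cauchy integral can be unbounded.

\begin{thm}\label{long}{\bf (Long-range version)}
Let $f$ be a symbol and let $g$ be transverse over an open set $\Theta\subset\Theta_f$. Let $U\in{\cal C}^{1,1}(A_g)$ be unitary with $U\simeq L_f$. Then statements (a) and (b) of Theorem \ref{short} hold on $\Theta$, and the restriction of $U$ to $E_\Theta(U)\cH_c(U)$ is unitarily equivalent to $L_{f,\Theta}$.
\end{thm}

\rk The hypotheses of \cite[Theorem 2.1]{abc2} correspond to $f\in C^3$, $g=\nabla h$ and $\Theta=\Theta_f$. Those of \cite[Theorem 2.2]{abc2} correspond to a cut-off version of this field. Statements (a) and (b) are obtained as in \cite{abc2}. The new conclusion is the unitary equivalence.

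\medskip
For a non-constant symbol $f\in C^3(\T^d)$, let ${\cal U}_f$ be the class studied in \cite{abc2}, that is, the unitary operators $U\in{\cal C}^{1,1}(A_{\nabla h})$ with $U\simeq L_f$. Let ${\cal S}_f$ be the class of unitary operators $S$, on Hilbert spaces of finite (possibly zero) or infinite dimension, with $\sigma_{\rm ess}(S)\subset f(\kappa_f)$.

\begin{thm}\label{class}{\bf (Classification)}
Let $f\in C^3(\T^d)$ be a non-constant symbol.
\begin{itemize}
\item[(a)] If $U\in{\cal U}_f$, then $U\cong L_{f,\Theta_f}\oplus S$ for some $S\in{\cal S}_f$.
\item[(b)] If $S\in{\cal S}_f$, then $L_f\oplus S\cong U$ for some $U\in{\cal U}_f\cap C^2(A_{\nabla h})$.
\end{itemize}
In particular, all the operators in ${\cal U}_f$ have empty singular continuous spectrum if and only if $f(\kappa_f)$ is countable. If $f^{-1}(f(\kappa_f))$ is a null set, for instance if $f$ is real analytic, the equivalence classes of the elements of ${\cal U}_f$ are exactly those of $L_f\oplus S$, $S\in{\cal S}_f$.
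\end{thm}

\section{Counterexamples}

The next result shows that Theorems \ref{short} and \ref{long} cannot be merged, and that the hypotheses of the former cannot be relaxed.

\begin{thm}\label{counter}
\begin{itemize}
\item[(a)] Let $d\geq1$ and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There is a symbol $f(\theta)=e^{ih(\theta_1)}$, with $h$ absolutely continuous, $h'\geq1/2$ a.e. and $|f(\theta)-f(\theta')|\leq C\omega(|\theta-\theta'|)$, such that the singular continuous spectrum of $L_f(I-2F_0)$ is $\bD$.
\item[(b)] Let $d\geq2$ and let $v:[1,\infty)\to(0,\infty)$ be nonincreasing, with $r^2v(r)$ nondecreasing and $\int_1^\infty v=\infty$. There are a symbol $f\in C^1(\T^d)$ with $\kappa_f=\emptyset$ and a unitary operator $W\simeq I$ with $\|(I-F_r)(W-I)\|\leq v(r)$ for $r\geq1$, such that $L_fW$ has some singular continuous spectrum.
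\item[(c)] Let $d=1$. There are a symbol $f\in C^1(\T)$ with $\kappa_f=\emptyset$ and a real sequence $b$, vanishing at infinity and with $j$-th differences $O(|x|^{-j})$ for all $j$, such that $L_fe^{ib(X)}$ has some singular continuous spectrum.
\end{itemize}
\end{thm}

\rk In (c), the field $g=1$ is transverse and $W=e^{ib(X)}$ commutes with $A_g=X$. So for $C^1$ symbols, no regularity of $W$ with respect to $A_g$ can replace (\ref{SR}).

\rk For $d=1$, we do not determine the optimal decay for Theorem \ref{short} (b) alone. Condition (\ref{SR}) remains optimal for Theorem \ref{short} (c). Indeed, if $U=Te^{ib(X)}$, then $U^{-n}T^ne_0=e^{-i(b_0+\dots+b_{n-1})}e_0$, which diverges when $0\leq b_x\to0$ and $\sum_{x\geq0}b_x=\infty$.

\medskip
The constructions for (b) and (c) work on widely separated scales, as do those of Pearson \cite{pe} and Kiselev \cite{ki} for Schr\"odinger operators. Here the oscillations are put in the symbol. The role of the perturbation is to bring the wave to a part of the torus where there is room for the next oscillation.

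\subsection{Finite rank models}

Let $L$ and $W=I+K$ be unitary, with $K$ of finite rank, and $U=LW$. Let $\psi$ be a unit vector, $\mu$ its spectral measure for $U$, and $w$ the density of the absolutely continuous part of $\mu$. The span ${\cal P}$ of $\psi$ and $\Ran K$ reduces $W$. For $|z|<1$, let $G=G(z)$ be the compression of $(1-zL^*)^{-1}$ to ${\cal P}$. From $1-zU^*=W^*(K+1-zL^*)$ and $(1-\bar zU)W^*=K^*+1-\bar zL$, we see that the matrices $I+KG$ and $I+K^*G^*$ are invertible and that
\begin{equation}\label{res}
\begin{split}
(1-zU^*)^{-1}\psi&=(1-zL^*)^{-1}(I+KG)^{-1}W\psi,\\
(1-\bar zU)^{-1}\psi&=W^*(1-\bar zL)^{-1}(I+K^*G^*)^{-1}\psi .
\end{split}
\end{equation}

By a {\it model with $m$ channels} we mean the following special case. The space is $L^2(\T)^m$, $\psi=(e_0,0,\ldots,0)$, and $\Ran K$ consists of smooth functions. The operator $L$ multiplies the $j$-th component by $e^{ih_j}$, where $k_j:=h_j^{-1}$ is smooth, $k_j'>0$ and $k_j(s+2\pi)=k_j(s)+2\pi$. The unitary change of variables
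\begin{equation}\label{flat}
(\varphi_j)_{j\leq m}\longmapsto\big(k_j'(s)^{1/2}\varphi_j(k_j(s))\big)_{j\leq m}
\end{equation}
turns $L$ into the multiplication by $e^{is}$. Its value at $s$ defines a linear map $\Gamma(s):{\cal P}\to\C^m$, whose last component is denoted by $\Gamma_m(s)$. The function $G$ is continuous on the closed disc, and $G(e^{is})$ is the part of the Fourier series of $\Gamma^*\Gamma$ with nonnegative frequencies. In particular, $G+G^*-I=\Gamma^*\Gamma$ on $\T$.

The bounded analytic function $\det(I+KG)$ is nonzero a.e. on $\T$, and so is its conjugate $\det(I+K^*G^*)$. We may thus define, a.e. on $\T$,
\[
a_-=\Gamma(I+KG)^{-1}W\psi,\qquad a_+=\Gamma(I+K^*G^*)^{-1}\psi,\qquad \beta=\overline{a_{+,m}}\,a_{-,m}.
\]
The squared norm of either line of (\ref{res}), multiplied by $1-|z|^2$, is the Poisson integral of $\mu$. Fatou's theorem gives, a.e.,
\begin{equation}\label{dens}
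w=|a_+|^2=|a_-|^2=2\Re\bra\psi,G(I+KG)^{-1}W\psi\ket-1 .
\end{equation}
Hence $|\beta|\leq w$, with equality when $m=1$.

\subsection{Modulating the symbol}

In what follows, $\Psi$ is a concave nondecreasing function on $[0,\infty)$ with $0\leq\Psi(x)\leq C\sqrt x$. For a probability measure $\mu$ whose absolutely continuous part has density $w$, we put $\cI_\Psi(\mu)=\int_\T\Psi(w)$.

\begin{lem}\label{usc}
$\cI_\Psi$ is upper semicontinuous for the weak topology.
\end{lem}
\pf Let $P_r$ be the Poisson kernel. The functional $\int\Psi(P_r*\mu)$ is weakly continuous, and it is at least $\cI_\Psi(\mu)$ by Jensen's inequality. It tends to $\cI_\Psi(\mu)$ as $r\to1$, since the integrand converges a.e. and is bounded in $L^2$. So $\cI_\Psi$ is an infimum of continuous functionals. \ep

\begin{lem}\label{mod}
Consider a model and $\alpha\in C^\infty(\T)$ with $0\leq\alpha\leq1/3$. For large integers $N$, replace $k_m$ by $k_m+N^{-1}\alpha k_m'\sin Ns$, keep $W$, and call $\mu_N$ the new spectral measure. Then $\mu_N\to\mu$ weakly, and $\cI_\Psi(\mu_N)\to\int_\T\int_\T\Psi(q(s,t))$ for a function $q\geq0$ such that, for a.e. $s$,
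\begin{equation}\label{gain}
\int_\T q(s,\cdot)=w,\qquad \int_\T\sqrt{q(s,\cdot)}\leq\sqrt w\Big(1-\frac{\alpha^2|\beta|^2}{32w^2}\Big).
\end{equation}
The last expression is read as $0$ where $w=0$.
\end{lem}
\pf The new unitary operators converge in norm to $U$, so $\mu_N\to\mu$. The matrix $\Gamma^*\Gamma$ is replaced by $\Gamma^*\Gamma+\alpha\cos(Ns)\Gamma_m^*\Gamma_m+O(1/N)$, uniformly in $s$. Put $G_\sigma=G+\sigma\Gamma_m^*\Gamma_m$. Projecting on the nonnegative frequencies, we find that $G$ is replaced by $G_\sigma+o(1)$ in $L^2(\T)$, with $\sigma=\alpha e^{iNs}/2$.

Let $M=K(I+GK)^{-1}=(I+KG)^{-1}K$. The identity $K+K^*+K^*K=0$ gives
\[
M+M^*=M^*(G+G^*-I)M=M^*\Gamma^*\Gamma M .
\]
So $I-\Gamma M\Gamma^*$ is unitary, and $\tau:=\Gamma_mM\Gamma_m^*$ satisfies $|\tau|\leq2$. It follows that $I+KG_\sigma$ is invertible for $|\sigma|\leq1/6$, and
\[
G_\sigma(I+KG_\sigma)^{-1}-G(I+KG)^{-1}=\frac{\sigma}{1+\sigma\tau}(I+GK)^{-1}\Gamma_m^*\Gamma_m(I+KG)^{-1}.
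\]
By (\ref{dens}), the new densities satisfy $w_N(s)-q(s,Ns)\to0$ in measure, where
\[
q(s,t)=w+\Re\frac{\alpha\beta e^{it}}{1+\alpha\tau e^{it}/2},\qquad |q-w|\leq w/2 .
\]
The functions $\Psi(w_N)$ and $\Psi(q(s,Ns))$ are bounded in $L^2$, so their difference tends to $0$ in $L^1$. Since $s\mapsto\Psi(q(s,\cdot))$ belongs to $L^1(\T;C^0(\T))$, the Riemann--Lebesgue lemma yields the limit of $\cI_\Psi(\mu_N)$.

The mean in $t$ of $q-w$ vanishes. That of $(q-w)^2$ is at least $\alpha^2|\beta|^2/2$, by Parseval's identity. Now (\ref{gain}) follows from $\sqrt{1+x}\leq1+x/2-x^2/16$, valid for $|x|\leq1/2$. \ep

\subsection{From one channel to the next}

Here $d$ and $v$ are as in Theorem \ref{counter} (b). We may assume $v(r)\leq1/r$. Indeed, $\min(v,1/r)$ satisfies the same hypotheses: its integral over $[R/2,R]$ is at least $1/2$ whenever $R\geq2$ and $v(R)\geq1/R$.

Write $\theta=(\theta_1,\theta')$. Fix $\eta_j\in C^\infty(\T^{d-1};[0,1])$, $j\geq1$, with disjoint supports, and smooth unit vectors $u_j\in L^2(\T^{d-1})$ with $\eta_ju_j=u_j$. We embed $L^2(\T)^m$ in $\cH$ by $(\varphi_j)\mapsto\sum\varphi_j(\theta_1)u_j(\theta')$. The operator $W$ of a model is extended by the identity on the orthogonal complement. Put
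\[
\tn B\tn=\|\bra X\ket B\|+\sup_{r\geq1}v(r)^{-1}\|(I-F_r)B\| .
\]

\begin{lem}\label{steer}
Consider a model with $m\geq2$ channels, such that $k_1(s)=s$ and $K$ vanishes on the last channel. Let $\epsilon>0$. Then $W$ can be replaced by some $W'$ with $\tn W'-W\tn<\epsilon$, so that the new model has the same measure $\mu$ and satisfies $|\beta|\geq(1-\epsilon)w$ outside a set of measure $\epsilon$.
\end{lem}
\pf By (\ref{flat}) and Fourier transform, we realize the model on $l^2(\Z;\C^m)$. There $L=T$, the vector $\psi$ is supported at $x=0$, and ${\cal P}$ consists of rapidly decreasing sequences. Let $J:l^2(\Z;\C^m)\to\cH$ be the resulting isometry. As the $k_j$ and $u_j$ are smooth, $\bra X\ket^iJ\bra x\ket^{-i}$ is bounded for $i=1,2$. So $\bra X\ket Jv(\bra x\ket)$ is bounded and, splitting at $\bra x\ket=r$,
\[
\|(I-F_r)Jv(\bra x\ket)\|\leq v(r)+Cr^{-2}\sup_{1\leq t\leq r}t^2v(t)\leq(1+C)v(r).
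\]
Thus it is enough to make $\|W'-W\|_v$ small, where $\|B\|_v:=\|v(\bra x\ket)^{-1}B\|$.

We first describe an elementary move, available for any model with $k_1(s)=s$. Let $H$ be a Hermitian $m\times m$ matrix and $l\in\Z^m$. Let $T^l$ shift the $j$-th component by $l_j$. Since $\int v=\infty$, for every $R\geq1$ there is $\chi:\Z\to[0,1]$ with $\chi(x)=0$ for $x\leq R$, $\chi(x)=1$ for large $x$, and $|\chi(x+1)-\chi(x)|\leq v(\bra x\ket)/R$. Put $Y=T^le^{i\chi(x)H}T^{-l}$. Then $YUY^*=TW'$, where
\[
W'=\big(T^le^{i(\chi(x+1)-\chi(x))H}T^{-l}\big)(I+YKY^*).
\]
The first factor differs from $I$ by a finitely supported matrix whose norm $\|\cdot\|_v$ is $O(1/R)$, because $v(\bra x\ket)/v(\bra x\pm1\ket)$ is bounded. Also $\|YKY^*-K\|_v\to0$ as $R\to\infty$, because $1/v(r)=O(r^2)$. Hence we obtain a new model with $\|W'-W\|_v$ as small as we wish. For large $R$ we have $Y\psi=\psi$, so $\mu$ is unchanged.

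For a.e. $s$, the first and second lines of (\ref{res}) converge at each site, as $z\to e^{is}$ radially, to sequences $\xi^-$ and $\xi^+$ respectively. Expanding the free resolvents in geometric series, we get
\[
a_\pm(s)=\lim_{x\to\pm\infty}e^{ixs}\xi^\pm_x .
\]
Since $Y$ is a band matrix, the move replaces $\xi^\pm$ by $Y\xi^\pm$. So it keeps $a_-$ and multiplies $a_+$ by $e^{iH(s)}$, where $H(s)_{jk}=e^{i(l_j-l_k)s}H_{jk}$. Using $\chi(-x)$, we can act in the same way on $a_-$ and keep $a_+$.

Every Hermitian trigonometric polynomial with zero diagonal is a finite sum of such matrices $H(s)$. By the Lie product formula, its exponential is a uniform limit of finite products of the $e^{iH(s)}$. Therefore these products approximate in measure the function $e^{i\tilde H(s)}$, for any bounded measurable Hermitian $\tilde H$ with zero diagonal.

Let ${\bf e}$ be the last basis vector of $\C^m$. Initially $a_\pm\perp{\bf e}$. Put $n_\pm=a_\pm/\sqrt w$ where $w>0$, and $n_\pm=0$ elsewhere. The matrices $i\tilde H_\pm=\frac\pi2({\bf e}\,n_\pm^*-n_\pm{\bf e}^*)$ have zero diagonal, and $e^{i\tilde H_\pm}a_\pm=\sqrt w\,{\bf e}$. So finitely many moves, each arbitrarily small, give the result. \ep

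\subsection{Proof of Theorem \ref{counter}}

\noindent{\bf Statement (a).} Let $N_1<N_2<\dots$ be powers of $4$. The Riesz product $\nu=\prod_j(1+\cos N_js)$ is a singular continuous probability measure \cite[Section V.7]{zy}. It has full support, since its tail products are continuous and $2\pi/N_j$-periodic. Put
\[
\Xi(z)=\frac12+\frac12\int\frac{e^{is}+z}{e^{is}-z}\,d\nu(s)=1+\sum_{n\geq1}\hat\nu_nz^n .
\]
For $|z|=1-t$, we have $|\Xi(z)|\leq\lambda(t):=1+\sum_j2^j(1-t)^{N_j/2}$. If the $N_j$ increase fast enough, then $\lambda(\delta/2)^2\leq\omega(\delta)/\delta$ for small $\delta$.

The function $1/\Xi$ is bounded and equals $1$ at the origin. Its real part on $\T$ is $p=1/(2|\Xi|^2)$, and $0<p\leq2$ a.e. Let $k$ be a primitive of $p$ and $h=k^{-1}$. Then $h$ is absolutely continuous, $h'\geq1/2$, and the spectral measure of $e_0$ for $L_f$ has density $p$. With $\psi=e_0$ and $K=-2F_0$, we have $2G-1=1/\Xi$. By (\ref{res}),
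\[
2\bra e_0,(1-zU^*)^{-1}e_0\ket-1=(2G-1)^{-1}=\Xi .
\]
So the spectral measure of $e_0$ for $U$ has singular part $\nu/2$.

It remains to estimate the modulus of continuity. Let $\Delta$ be an interval of length $t<1$. We have $|\Xi|^{1/2}\leq\sqrt2\,\Re\,\Xi^{1/2}$, and the latter function is positive and harmonic. Comparison with the Poisson kernel shows that the mean of $|\Xi|^{1/2}$ over $\Delta$ is at most $C\lambda(t)^{1/2}$. By convexity of $x^{-4}$, the length $\delta$ of $k(\Delta)$ is at least $ct\lambda(t)^{-2}$. Since $t\geq\delta/2$, we get $t\leq C\delta\lambda(\delta/2)^2\leq C\omega(\delta)$ for small $\delta$, as required.

\medskip
In the next two constructions, each new spectral measure $\mu_n$ can be taken as close to $\mu_{n-1}$ as we wish. Once $\mu_n$ is built, we choose a closed weak neighborhood ${\cal N}_n$ of it and keep all later measures in its interior. The limit measure then belongs to every ${\cal N}_n$.

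\medskip
\noindent{\bf Statement (b).} Let $\cI=\cI_\Psi$ with $\Psi(x)=\sqrt x$. Start from one channel, with $k_1(s)=s$ and $W_1=I$. At step $m\geq2$, add a channel with $k_m(s)=s$ on which $W$ is the identity. Apply Lemma \ref{steer}, and then Lemma \ref{mod} with the constant $\alpha_m=1/(3\sqrt m)$ and with $N\geq\|\nabla\eta_m\|_\infty$. Taking $\epsilon$ small and then $N$ large, we obtain
\[
\tn W_m-W_{m-1}\tn\leq4^{-m},\qquad \cI(\mu_m)\leq(1-\alpha_m^2/32)\,\cI(\mu_{m-1})+2^{-m}.
\]
As $\sum\alpha_m^2=\infty$, it follows that $\cI(\mu_m)\to0$. By Lemma \ref{usc}, we can choose ${\cal N}_m$ on which $\cI\leq\cI(\mu_m)+1/m$. Define $W=\lim W_m$ and $f=e^{ih}$, where
\[
h(\theta)=\theta_1+\sum_{m\geq2}\eta_m(\theta')\big(h_m(\theta_1)-\theta_1\big).
\]
The terms of the series have disjoint supports and $C^1$ norms $O(\alpha_m)$. So it converges in $C^1$, and $\partial_1h\geq3/4$. Moreover $\tn W-I\tn\leq1/12$, which gives the decay estimate and $W\simeq I$.

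Consider the operator defined by $W_m$ and the $m$-th partial sum. It is reduced by $L^2(\T)^m$, where it coincides with the $m$-th model, and it converges in norm to $U=L_fW$. Hence the spectral measure $\mu$ of $\psi$ for $U$ satisfies $\cI(\mu)=0$, and $\mu$ is singular. Finally, $W^*-I=-(W-I)W^*$ gives $\|[X_1,W]\|\leq2\|X_1(W-I)\|\leq1/6$. Therefore
\[
U^*X_1U-X_1=W^*(\partial_1h)W+W^*[X_1,W]\geq7/12,
\]
and $U$ has no eigenvalue by Theorem \ref{mourre} (a) below.

\medskip
\noindent{\bf Statement (c).} If $b_x=c$ for large $|x|$, then $Le^{ib(X)}=e^{ic}LW$ with $W-I$ finitely supported. Up to a rotation by $c$, this is a model with one channel, so $|\beta|=w$. Put
\[
\epsilon_n=\frac{1}{3n^{1/4}},\qquad \lambda_{n+1}=\frac{\lambda_n}{(1-\epsilon_n^2/32)^2},\qquad \ell_n=n^2\sum_{n/2\leq j\leq n}\lambda_j^{-1}.
\]
Since $\log(\lambda_n/\lambda_1)$ grows like $\sqrt n$, we can fix $\lambda_1$ so large that $\sum\ell_n\leq1/8$. Let $\Psi_n(x)=\min(x,\sqrt{\lambda_nx})$ and $\cI_n=\cI_{\Psi_n}$. Start with $b^{(1)}=0$ and with $k^{(1)}$ whose derivative is so concentrated that $\cI_1(\mu_1)=\int\Psi_1((k^{(1)})')\leq1/8$.

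Suppose we have built $k^{(n)}$, a sequence $b^{(n)}$ equal to $c_n$ for large $|x|$, and functions $\alpha_j$, $j<n$, with $|\supp\alpha_j|\leq1/\lambda_j$. Let $S$ be the closed set $\bigcup_{n/2\leq j<n}\supp\alpha_j$. The mean of $\mu_n(S+c)$ over $c\in[0,2\pi n^{-2}]$ is at most $n^2|S|<\ell_n$. Pick $c_{n+1}$ in this interval with $\mu_n(S+c_{n+1})<\ell_n$, and put
\[
b^{(n+1)}_x=b^{(n)}_x+(c_{n+1}-c_n)\chi(x/R).
\]
Here $\chi$ is a fixed smooth function, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. As $R\to\infty$, the new operator converges strongly to the old one, so its spectral measure $\mu'$ converges weakly to $\mu_n$. For large $R$, we thus have $\mu'(S+c_{n+1})<\ell_n$ and, by Lemma \ref{usc}, $\cI_n(\mu')<\cI_n(\mu_n)+\ell_n$.

Let $w$ be the density of the corresponding model, with the rotation removed. Then $\int_Sw<\ell_n$ and $|\{w>\lambda_n\}|<1/\lambda_n$. Choose a compact set $\Sigma\subset\{w>\lambda_n\}\setminus S$ such that the integral of $w$ over $\{w>\lambda_n\}\setminus\Sigma$ is less than $\ell_n$. Choose a smooth $\alpha_n$ with $0\leq\alpha_n\leq\epsilon_n$ and $\alpha_n=\epsilon_n$ on $\Sigma$, whose support avoids $S$ and has measure at most $1/\lambda_n$. Apply Lemma \ref{mod} with $\alpha_n$ to define $k^{(n+1)}$.

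By (\ref{gain}), $\int\Psi_{n+1}(q(s,\cdot))$ is at most $w(s)$ for a.e. $s$, and at most $\sqrt{\lambda_nw(s)}$ for a.e. $s\in\Sigma$. So it is at most $\Psi_n(w(s))$ outside $\{w>\lambda_n\}\setminus\Sigma$. For large $N$ we obtain
\[
\cI_{n+1}(\mu_{n+1})\leq\cI_n(\mu_n)+2\ell_n,\qquad |\log(k^{(n+1)})'-\log(k^{(n)})'|\leq2\alpha_n+2^{-n}.
\]
Thus $\cI_n(\mu_n)\leq3/8$ for all $n$, and we choose ${\cal N}_n$ on which $\cI_n\leq1/2$.

The functions $\alpha_n$ with $2^j\leq n<2^{j+1}$ have disjoint supports, so $\sum\alpha_n$ converges uniformly. As $k^{(n)}(0)$ is constant, $k^{(n)}$ converges in $C^1$ to some $k$ with $k'>0$. Since $\sum|c_{n+1}-c_n|<\infty$ and $c_n\to0$, the sequences $b^{(n)}$ converge uniformly to a sequence $b$ with the stated properties. Let $h=k^{-1}$, $f=e^{ih}$ and $U=L_fe^{ib(X)}$. The spectral measure $\mu$ of $e_0$ satisfies $\cI_n(\mu)\leq1/2$ for all $n$. Since $\Psi_n(x)\uparrow x$, its absolutely continuous part has mass at most $1/2$. It has no atom, because $U^*XU-X\geq\min h'>0$. \ep

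\section{Technicalities}

\subsection{Mourre Theory for Unitary Operators}

For a unitary operator $U\in C^1(A)$, put $B_U=U^*[A,U]$. Then $U^*AU=A+B_U$ on ${\cal D}(A)$. A Mourre estimate holds on an open set $\Delta\subset\bD$ if
\[
E_\Delta(U)B_UE_\Delta(U)\geq cE_\Delta(U)+K
\]
with $c>0$ and $K$ compact. It is strict if $K=0$. If $\zeta\in\Delta\setminus\sigma_{pp}(U)$, then $\|KE_{\Delta'}(U)\|\to0$ as the arc $\Delta'$ shrinks to $\zeta$. So a strict estimate holds near $\zeta$. The following result is proved in \cite{abc1} and recalled in \cite[Section 4.1]{abc2}.

\begin{thm}\label{mourre}
Let $U\in C^1(A)$ satisfy a Mourre estimate on $\Delta$.
\begin{itemize}
\item[(a)] The eigenvalues of $U$ in $\Delta$ have finite total multiplicity. There are none if the estimate is strict.
\item[(b)] If $U\in{\cal C}^{1,1}(A)$, then $U$ has no singular continuous spectrum in $\Delta$. Moreover, $\bra A\ket^{-1}(1-r\zeta U^*)^{-1}\bra A\ket^{-1}$ converges in norm as $r\uparrow1$, locally uniformly in $\zeta\in\Delta\setminus\sigma_{pp}(U)$.
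\end{itemize}
\end{thm}

We add a comparison of multiplicities. It relies on the Birman--Krein theorem \cite{bk}: unitary operators with trace class difference have unitarily equivalent absolutely continuous parts.

\begin{prop}\label{mult}
Let $U,U_0\in{\cal C}^{1,1}(A)$ be unitary with $U\simeq U_0$. If $U$ satisfies a strict Mourre estimate on an open arc $\Delta$, then $m_U\leq m_{U_0}$ a.e. on $\Delta$.
\end{prop}
\pf Lemma \ref{approx}, applied to $U_0^*U$, provides unitary operators $U_j$, $j\geq1$, such that $U_j-U_0$ is trace class and $\sum\|U_j-U\|_{1,1}<\infty$. In particular, $m_{U_j}=m_{U_0}$ a.e. Write $U_\infty=U$.

Let $\Delta'$ be an open arc with closure in $\Delta$. Let $\Phi$ be real, continuous, supported in $\Delta$ and equal to $1$ on $\Delta'$. Since $U_j\to U$ and $B_{U_j}\to B_U$ in norm,
\[
\Phi(U_j)B_{U_j}\Phi(U_j)\geq c\,\Phi(U_j)^2-o(1).
\]
After discarding finitely many indices, all the $U_j$ satisfy a strict estimate on $\Delta'$ with constant $c/2$. Then so does ${\bf U}=\bigoplus_{1\leq j\leq\infty}U_j$ with respect to ${\bf A}=\bigoplus A$. Furthermore ${\bf U}\in{\cal C}^{1,1}({\bf A})$, because
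\[
\sup_j\|D_\tau U_j\|\leq\|D_\tau U\|+\sum_j\|D_\tau(U_j-U)\| .
\]
We apply Theorem \ref{mourre} to ${\bf U}$. For $\zeta\in\Delta'$, the norm limits
\[
\rho_j(\zeta)=\lim_{r\uparrow1}\bra A\ket^{-1}\big(2\Re(1-r\zeta U_j^*)^{-1}-I\big)\bra A\ket^{-1}
\]
exist uniformly in $j$. For fixed $r$, the operators on the right converge in norm as $j\to\infty$. Hence $\rho_j(\zeta)\to\rho_\infty(\zeta)$.

On $\Delta'$, $\rho_j$ is the density of the measure $\bra A\ket^{-1}E_{\cdot}(U_j)\bra A\ket^{-1}$. As $\bra A\ket^{-1}$ has dense range, the map $\phi(U_j)\bra A\ket^{-1}u\mapsto\phi\,\rho_j^{1/2}u$, for bounded Borel $\phi$ vanishing outside $\Delta'$, extends to a unitary operator from $\Ran E_{\Delta'}(U_j)$ onto $\int^\oplus_{\Delta'}\overline{\Ran\rho_j(\zeta)}$. Thus $m_{U_j}=\operatorname{rank}\rho_j$ a.e. The rank is lower semicontinuous, so $m_U\leq\liminf m_{U_j}=m_{U_0}$ a.e. on $\Delta'$. \ep

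\subsection{Mourre estimates}

The first lemma follows \cite[Section 4.2]{abc2}.

\begin{lem}\label{me}
Let $g$ be transverse over $\Theta$. Assume that $L_f$ and the unitary operator $W$ belong to $C^1(A_g)$, with $W\simeq I$ and $[A_g,W]\simeq0$. Then $U=L_fW$ satisfies a Mourre estimate on each open set with closure in $\Theta$. For $W=I$ the estimate is strict.
\end{lem}
\pf On $L^2(f^{-1}(\Theta))$, the operator $B_{L_f}$ is the multiplication by $g\cdot\nabla h$. So $\Phi(L_f)B_{L_f}\Phi(L_f)\geq c\,\Phi(L_f)^2$ with $c>0$, for any real continuous $\Phi$ supported in $\Theta$. We conclude from $B_U=W^*B_{L_f}W+W^*[A_g,W]\simeq B_{L_f}$ and $\Phi(U)\simeq\Phi(L_f)$. \ep

\begin{lem}\label{dyadic}
Assume (\ref{SR}). Then
\begin{equation}\label{Vk}
V:=W^*-I=\sum_{k\geq0}V_k,\qquad V_k=F_{2^k}V_kF_{2^k},\qquad\sum_{k\geq0}2^k\|V_k\|<\infty .
\end{equation}
For each open set $\Theta$ with closure in $\Theta_f$, some smooth field $g$ satisfies the hypotheses of Lemma \ref{me}.
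\end{lem}
\pf Put $V_0=F_1VF_1$ and $V_k=F_{2^k}VF_{2^k}-F_{2^{k-1}}VF_{2^{k-1}}$ for $k\geq1$. Since $V=(W-I)^*=-(W-I)W^*$, we have $\|V_k\|\leq2\|(I-F_{2^{k-1}})(W-I)\|$. The integrand in (\ref{SR}) is nonincreasing, so (\ref{Vk}) follows. Each $V_k$ has finite rank, and $\|[A_g,V_k]\|\leq C2^k\|V_k\|$ by (\ref{flow}). Hence, for any $g$, we have $W\in C^1(A_g)$, $W\simeq I$ and $[A_g,W]\simeq0$.

Cover $f^{-1}(\overline\Theta)$ by finitely many open sets as in Definition \ref{reg}, with directions $e^{(j)}$. Take smooth functions $\chi_j\geq0$, compactly supported in these sets, whose sum is $1$ on $f^{-1}(\overline\Theta)$. Then $g=\sum\chi_je^{(j)}$ is transverse over $\Theta$. As $f$ is locally Lipschitz near $\supp g$, we have $L_f\in C^1(A_g)$. \ep

\subsection{Proof of Theorem \ref{long}}

By (\ref{flow}), $D_\tau L_f$ is a multiplication operator, so its norm equals its essential norm. Since $D_\tau L_f\simeq D_\tau U$, we get $\|D_\tau L_f\|\leq\|D_\tau U\|$. Hence $L_f$ and $W=L_f^*U$ belong to ${\cal C}^{1,1}(A_g)$. The commutator $[A_g,W-I]$ is compact, being a norm derivative of compact operators.

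Lemma \ref{me} and Theorem \ref{mourre} now give statements (a) and (b), and show that $L_{f,\Theta}$ is absolutely continuous. Both $U$ and $L_f$ satisfy a strict Mourre estimate near each point of $\Theta\setminus\sigma_{pp}(U)$. Applying Proposition \ref{mult} in both directions, we get $m_U=m_{L_f}$ a.e. on $\Theta$. This is the claimed equivalence. \ep

\subsection{Proof of Theorem \ref{class}}

Statement (a) follows from Theorem \ref{long}, with $S$ the restriction of $U$ to the orthogonal complement of $E_{\Theta_f}(U)\cH_c(U)$. The final assertions follow from (a) and (b), since a compact subset of $\bD$ carries a singular continuous probability measure exactly when it is uncountable.

We prove (b). Write $A=A_{\nabla h}$ and $L=L_f$. We have $C^2(\T^d)\subset{\cal D}(A^2)$ and $L\in C^2(A)$, so $L^{\pm1}$ preserve ${\cal D}(A^2)$. If $Z_1$, $Z_2$, $B$ are bounded and $\Ran Z_i\subset{\cal D}(A^2)$, then $AZ_i$ and $A^2Z_i$ are bounded, whence
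\begin{equation}\label{ZBZ}
Z_1BZ_2^*\in C^2(A).
\end{equation}

\noindent{\bf Case $\kappa_f=\emptyset$.} Then $S$ is an $n\times n$ matrix and $f$ is a $C^3$ submersion onto $\bD$. The image of the Lebesgue measure under $f$ has a positive $C^2$ density $p$. The $C^2$ functions $u_x=f^xp(f)^{-1/2}$, $x\in\Z$, are orthonormal, and $Lu_x=u_{x+1}$. Let $Uu_{-1}=u_n$, let $U$ act as $S$ on the span of $u_0,\ldots,u_{n-1}$, and let $U=L$ on the orthogonal complement of these $n+1$ vectors. Then $U\cong L\oplus S$. The difference $U-L$ has finite rank and belongs to $C^2(A)$ by (\ref{ZBZ}).

\medskip
\noindent{\bf Case $\kappa_f\neq\emptyset$.} Since $f$ is non-constant, and constant on the segments contained in $\kappa_f$, we have $f(\partial\kappa_f)=f(\kappa_f)$. Choose points $y_n\notin\kappa_f$ whose set of limit points is $\partial\kappa_f$, such that $d_n=\operatorname{dist}(y_n,\kappa_f)$ satisfies $d_1\leq1$ and $d_{n+1}<d_n/4$. The balls $B(y_n,d_n/2)$ are disjoint. Let $\varphi_n$ be unit vectors supported in these balls, obtained by translating and rescaling a fixed smooth function. On the $n$-th ball $|\nabla h|\leq Cd_n$, so $\|A\varphi_n\|+\|A^2\varphi_n\|\leq C$. By disjointness of the supports, the closed span ${\cal M}$ of the $\varphi_n$ lies in ${\cal D}(A^2)$.

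Let $P$ be the projection on ${\cal M}$ and $Q=I-P$. Define $D$ on ${\cal M}$ by $D\varphi_n=f(y_n)\varphi_n$. The oscillation of $f$ on the $n$-th ball tends to $0$, so $L\simeq QLQ\oplus D$. Moreover $\sigma_{\rm ess}(D)=f(\kappa_f)=\sigma_{\rm ess}(D\oplus S)$. By the Weyl--von Neumann--Berg theorem \cite{be}, normal operators with the same nonempty essential spectrum are unitarily equivalent modulo compact operators. So $Y(D\oplus S)Y^*\simeq D$ for some unitary operator $Y$ with range ${\cal M}$. Extend $Y$ by the identity on ${\cal M}^\perp$ and put $U=Y(L\oplus S)Y^*$. Then $U\simeq L$, $QUQ=QLQ$, and
\[
U-L=PB_1P+(QLP)B_2P+PB_3(QL^*P)^*
\]
with bounded $B_i$. The ranges of $P$ and $QL^{\pm1}P$ lie in ${\cal D}(A^2)$, so $U\in C^2(A)$ by (\ref{ZBZ}). \ep

\section{Propagation estimates}

The proof of Theorem \ref{short} follows the scheme of Enss \cite{en}, see also \cite{si}, \cite{da}. For Lipschitz symbols, we only obtain a non-integrable decay $1/n$ for outgoing free states (Section 5.1). We compensate with a small power of decay for the perturbed evolution, which needs a single commutator (Section 5.2). We write $L=L_f$.

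\subsection{The free evolution}

\begin{prop}\label{free}
Let $\Lambda\subset\Theta_f$ be compact. Then $L$ is absolutely continuous on $\Lambda$, and there are bounded operators $P_\pm$, with ranges in $E_{\Theta_f}(L)\cH$, such that:
\begin{itemize}
\item[(a)] $(P_++P_-)E_\Lambda(L)=E_\Lambda(L)$;
\item[(b)] $\|F_RL^{\pm n}P_\pm\|\leq CR/n$ for all $n,R\geq1$;
\item[(c)] $P_\mp L^{\pm n}\to0$ and $P_\mp^*L^{\pm n}\to0$ strongly as $n\to+\infty$.
\end{itemize}
\end{prop}
\pf Each point of $f^{-1}(\Lambda)$ lies in a small open box $Q\subset f^{-1}(\Theta_f)$ with the following properties. In orthonormal coordinates $(t,y)$, we have $Q=(-r,r)\times Q'$. On $Q$, $f=e^{ih}$ with $h$ Lipschitz, of oscillation less than $2\pi$, and $c\leq\partial_th\leq C$ a.e. Given a real $\chi\in C_c^\infty(Q)$, define $J:\cH\to L^2(\T\times Q',(2\pi)^{-d}ds\,dy)$ by
\[
(J\varphi)(s,y)=(\chi\varphi)(t,y)\quad\text{if } s=h(t,y)\bmod2\pi,
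\]
and $(J\varphi)(s,y)=0$ if there is no such $t$. We deliberately omit the Jacobian factor, which has no regularity. Then $J$ is bounded, and
\[
JL=e^{is}J,\qquad J^*J=\chi^2\partial_th .
\]
If $\varphi$ is smooth, then $J\varphi(\cdot,y)$ is Lipschitz on $\T$, and the chain rule gives $\|\partial_sJ\varphi\|^2\leq c^{-1}\|\partial_t(\chi\varphi)\|^2$. Thus $\|\partial_sJF_R\|\leq CR$.

Let $\Pi_+$ and $\Pi_-$ be the projections on the nonnegative and negative frequencies in $s$. The range of $e^{\pm ins}\Pi_\pm$ only contains frequencies of modulus at least $n$. By duality,
\begin{equation}\label{oneovern}
\|F_RL^{\pm n}J^*\Pi_\pm\|=\|F_RJ^*e^{\pm ins}\Pi_\pm\|\leq CR/n .
\end{equation}

Now take finitely many boxes $Q_j$ and functions $\chi_j$ with $\sum\chi_j^2=1$ on $f^{-1}(\Lambda)$. Let $M_j$ be the multiplication by the function equal to $1/\partial_th$ on $Q_j$, in the coordinates of that box, and to $0$ elsewhere. Put
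\[
P_\pm=\sum_jJ_j^*\Pi_\pm J_jM_j .
\]
Then $P_++P_-=\sum\chi_j^2$, which gives (a). Statement (b) follows from (\ref{oneovern}). Statement (c) holds because $M_j$ commutes with $L$ and $\Pi_\mp e^{\pm ins}\to0$ strongly. Finally, if $S\subset\Lambda$ is a null set, then $J_jE_S(L)=0$ for all $j$, so $E_S(L)=0$. \ep

\subsection{The perturbed evolution}

The next estimate is abstract. Decay without a rate was obtained in \cite{gm}, for self-adjoint operators and under related hypotheses.

\begin{prop}\label{pert}
Let $U\in C^1(A)$ satisfy a strict Mourre estimate on an open arc $\Delta$, and let $\Lambda\subset\Delta$ be compact. There are $C>0$ and $\gamma\in(0,1)$ with the following property. If $F$ is an orthogonal projection with range in ${\cal D}(A)$ and $\|AF\|\leq R$, $R\geq1$, then for all $n_0\in\Z$, $N\geq1$ and all $\psi$,
\[
\sum_{n=n_0}^{n_0+N-1}\|FU^nE_\Lambda(U)\psi\|^2\leq CN(R/N)^{2\gamma}\|\psi\|^2 .
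\]
\end{prop}
\pf Write $B=B_U$, and let $E_{\zeta,\delta}$ be the spectral projection of $U$ for $\{|z-\zeta|\leq\delta\}$. In the first two steps $\zeta\in\Lambda$, $R\geq1$, $\|u\|\leq1$ and $\|Au\|\leq R$. The constants do not depend on $\zeta$, $R$ or $u$.

\medskip
\noindent{\bf Step 1.} There are $\eta\in(0,1)$ and $q\in(1/2,1)$ such that $\|E_{\zeta,\eta/R}u\|\leq q$.

Take $\eta<\operatorname{dist}(\Lambda,\bD\setminus\Delta)$, $\delta=\eta/R$ and $\tilde u=E_{\zeta,\delta}u$. For $t>0$, Duhamel's formula reads
\[
U^*e^{itA}U-e^{itA}=i\int_0^te^{i(t-\tau)(A+B)}Be^{i\tau A}\,d\tau .
\]
Since $\|(U-\zeta)\tilde u\|\leq\delta$, the expectation of the left-hand side in $\tilde u$ has modulus at most $2\delta$. For $|\tau|\leq t$, both $e^{i\tau A}$ and $e^{i\tau(A+B)}$ move $\tilde u$ by at most $t(R+\|B\|)+2\|u-\tilde u\|$. Hence
\[
c\|\tilde u\|^2\leq\bra\tilde u,B\tilde u\ket\leq2\delta/t+2\|B\|\big(t(R+\|B\|)+2\|u-\tilde u\|\big).
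\]
The choice $t=\sqrt\eta/R$ gives $c\|\tilde u\|^2\leq C\sqrt\eta+4\|B\|(1-\|\tilde u\|^2)^{1/2}$. Once $C\sqrt\eta\leq c/2$, this keeps $\|\tilde u\|$ away from $1$.

\medskip
\noindent{\bf Step 2.} We have $\|E_{\zeta,\delta}u\|\leq C(R\delta)^\gamma$ for all $\delta>0$.

Let $\delta_0=\eta/R$. By rescaling a fixed bump function, choose $\Phi$ with $0\leq\Phi\leq1$, equal to $1$ for $|z-\zeta|\leq\delta_0/2$ and to $0$ for $|z-\zeta|\geq\delta_0$, such that $\sum_n|n\hat\Phi_n|\leq C/\delta_0$. As $\|[A,U^n]\|\leq|n|\|B\|$, we get $\|[A,\Phi(U)]\|\leq C/\delta_0$. By Step 1, $u_1=\Phi(U)u/q$ satisfies $\|u_1\|\leq1$ and $\|Au_1\|\leq MR$, for a constant $M\geq2$. Also $E_{\zeta,\delta}u=qE_{\zeta,\delta}u_1$ for $\delta\leq\delta_0/2$. By induction, $\|E_{\zeta,\delta}u\|\leq q^{j+1}$ for $\delta=\eta/(M^jR)$, $j\geq0$. The claim follows with $\gamma\in(0,1)$ defined by $M^{-\gamma}=q$.

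\medskip
\noindent{\bf Step 3.} Let $Z=FE_\Lambda(U)$. Step 2 gives $\|ZE_{\zeta,\delta}\|\leq C(R\delta)^\gamma$, first for $\zeta\in\Lambda$ and then, doubling $\delta$, for all $\zeta\in\bD$. Let $r=e^{-1/N}$. A dyadic decomposition around $\zeta$ yields
\[
\|Z(1-r\bar\zeta U)^{-1}\|\leq C\sum_{j\geq0}2^{-j}N(2^jR/N)^\gamma\leq CN(R/N)^\gamma .
\]
As in Kato's theory of smooth operators \cite{ka}, we use Parseval's identity twice:
\[
\sum_{n\geq0}(n+1)^2r^{2n}\|ZU^n\psi\|^2=\int_\T\|Z(1-r\bar\zeta U)^{-2}\psi\|^2\leq CN^2(R/N)^{2\gamma}\frac{\|\psi\|^2}{1-r^2}.
\]
Keeping the terms $N\leq n<2N$ proves the case $n_0=N$. For general $n_0$, replace $\psi$ by $U^{n_0-N}\psi$. \ep

\subsection{Proof of Theorem \ref{short}}

Statement (a) follows from Lemmata \ref{me}, \ref{dyadic} and Theorem \ref{mourre} (a). Thus $\Theta_0=\Theta_f\setminus\sigma_{pp}(U)$ is open and $\Theta_f\setminus\Theta_0$ is countable. Each point of $\Theta_0$ lies in an open arc $\Delta\subset\Theta_0$ on which $U$ satisfies a strict Mourre estimate with respect to some $A_g$. We call admissible a real continuous function $\Phi$ compactly supported in such an arc. For admissible $\Phi$, we take $P_\pm$ from Proposition \ref{free} with $\Lambda=\supp\Phi$.

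\medskip
\noindent{\bf Norm convergence.} Let $\Omega_n=U^{-n}L^n$. With the notation of (\ref{Vk}), $\Omega_{n+1}-\Omega_n=U^{-n}VL^n$. Let $S$ be any set of integers in $[N,2N)$. The Cauchy--Schwarz inequality, (\ref{flow}) and Propositions \ref{free} (b) and \ref{pert} give
\[
\Big\|\sum_{n\in\pm S}\Phi(U)U^{-n}V_kL^nP_\pm\Big\|\leq C\|V_k\|\cdot\sqrt N\Big(\frac{2^k}N\Big)^\gamma\cdot\sqrt N\,\frac{2^k}N .
\]
The same norm is trivially at most $CN\|V_k\|$. So it is bounded by
\[
C2^k\|V_k\|\min\big((2^k/N)^\gamma,N/2^k\big).
\]
By (\ref{Vk}), this is summable over $k\geq0$ and $N\in\{1,2,4,\ldots\}$. Therefore $\Phi(U)(\Omega_n-I)P_\pm$ converges in norm as $n\to\pm\infty$. The limit $K_\pm$ is compact, since $V$ is compact.

\medskip
\noindent{\bf Existence.} Let $\varphi\in E_\Lambda(L)\cH$. By Proposition \ref{free} (a),
\[
\|\Phi(U)\Omega_{n+m}\varphi-U^{-m}\Phi(U)\Omega_nP_+L^m\varphi\|\leq\|\Phi\|_\infty\|P_-L^m\varphi\| .
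\]
The right-hand side tends to $0$ as $m\to+\infty$, so $\Phi(U)\Omega_n\varphi$ converges as $n\to+\infty$. Since $\Phi(U)\simeq\Phi(L)$ and $L^n\varphi\to0$ weakly, $\Omega_n\Phi(L)\varphi$ converges too. The vectors $\Phi(L)\varphi$ span a dense subspace of $E_{\Theta_0}(L)\cH=E_{\Theta_f}(L)\cH$. Hence $\Omega^+$ exists, and likewise $\Omega^-$.

These partial isometries intertwine $L$ and $U$. So their ranges are closed, reduce $U$, and lie in the absolutely continuous part of $E_{\Theta_0}(U)\cH=E_{\Theta_f}(U)\cH_c(U)$. Moreover,
\begin{equation}\label{K}
K_\pm=\Phi(U)(\Omega^\pm-I)P_\pm .
\end{equation}

\noindent{\bf Completeness.} Suppose that the reducing subspace $E_{\Theta_0}(U)\cH\ominus\Ran\Omega^+$ is nonzero. It then contains a unit vector $\psi$ with $\Phi(U)\psi=\psi$ for some admissible $\Phi$. As $\psi\in\cH_c(U)$, Wiener's theorem provides $n_j\to+\infty$ such that $\psi_j=U^{n_j}\psi\to0$ weakly. Put $\varphi_j=\Phi(L)\psi_j$, so that $\|\varphi_j-\psi_j\|\to0$. By Proposition \ref{free} (a), (\ref{K}) and the compactness of $K_\pm$,
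\[
1=\sum_\pm\bra\psi_j,\Phi(U)P_\pm\varphi_j\ket+o(1)=\sum_\pm\bra\psi_j,\Omega^\pm P_\pm\varphi_j\ket+o(1).
\]
The term with $\Omega^+$ vanishes, because $\psi_j\perp\Ran\Omega^+$. The other one equals $\bra P_-^*L^{n_j}(\Omega^-)^*\psi,\varphi_j\ket$, which tends to $0$ by Proposition \ref{free} (c). This is a contradiction. The same argument with $n_j\to-\infty$ applies to $\Omega^-$. This proves (c), and (b) follows. \ep

\section{On Regularity Classes}

It remains to prove the approximation result used in Proposition \ref{mult}.

\begin{lem}\label{approx}
Let $W\in{\cal C}^{1,1}(A)$ be unitary with $W\simeq I$. There are unitary operators $W_j\in{\cal C}^{1,1}(A)$ such that $W_j-I$ is trace class and $\|W_j-W\|_{1,1}\to0$.
\end{lem}
\pf The spectrum of $W$ is countable, so some branch of the logarithm with $\log1=0$ is holomorphic near it. The operator $K=-i\log W$ is compact and self-adjoint. It belongs to ${\cal C}^{1,1}(A)$, by the holomorphic functional calculus in this inverse-closed Banach algebra.

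Fix $\phi\in C_c^\infty(\R)$ with $\phi\geq0$ and $\int\phi=1$. For bounded $B$ and $\epsilon>0$, put
\[
B_\epsilon=\int\phi(t)e^{i\epsilon tA}Be^{-i\epsilon tA}\,dt .
\]
Then $\|D_\tau B_\epsilon\|\leq C\tau^2\epsilon^{-2}\|B\|$, so $\|B_\epsilon\|_{1,1}\leq C_\epsilon\|B\|$. We have $K_\epsilon\to K$ in norm as $\epsilon\to0$, and $\|D_\tau(K_\epsilon-K)\|\leq2\|D_\tau K\|$. By dominated convergence, $\|K_\epsilon-K\|_{1,1}\to0$.

For fixed $\epsilon$, approximate $K$ in norm by self-adjoint operators $B$ of finite rank. Then $B_\epsilon$ is self-adjoint, trace class, and approximates $K_\epsilon$ in ${\cal C}^{1,1}(A)$. So there are self-adjoint trace class operators $K_j$ converging to $K$ in ${\cal C}^{1,1}(A)$. The exponential is continuous in a Banach algebra, and we take $W_j=e^{iK_j}$. \ep

\end{document}
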